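\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quasilinear Schr\"odinger equations: the sharp range]{Standing waves for indefinite quasilinear Schr\"odinger equations: the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
-\Delta u+V(x)u-u\Delta(u^{2})=g(u)\qquad\text{in }\R^N
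\]
with a confining potential, allowing $-\Delta+V$ to be indefinite and to have a kernel. If $V$ grows at most like $|x|^a$, in the sense of a scaling inequality, we find a nontrivial solution as soon as the Ambrosetti--Rabinowitz exponent of $g$ exceeds $4(a+1)/(a+2)$. For odd $g$ we find solutions of arbitrarily large energy. This threshold is sharp for every $a$. A subcritical power $|u|^{p-2}u$ gives a nontrivial solution for all confining potentials if and only if $p\ge4$. Just below $4$, existence fails even for indefinite potentials.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{e1}
-\Delta u+V(x)u-u\Delta(u^{2})=g(u)
\end{equation}
on $\R^N$, $N\ge1$. Its solutions are the profiles of the standing waves $\psi=\mathrm e^{-i\omega t}u(x)$ of
\[
i\partial_t\psi=-\Delta\psi+U(x)\psi-\psi\Delta(|\psi|^2)-\bar g(|\psi|^2)\psi,
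\]
a model for superfluid films \cite{Ku}. Since $V=U-\omega$, the operator $-\Delta+V$ is indefinite for large frequencies. The energy associated with \eqref{e1} is
\[
J(u)=\frac12\int(1+2u^2)|\nabla u|^2+\frac12\int V(x)u^2-\int G(u),\qquad G(t)=\int_0^tg .
\]

For positive potentials, solutions were obtained by constrained minimization in \cite{PSW}, and through a change of variables in Liu--Wang--Wang \cite{LWW} and Colin--Jeanjean \cite{CJ}. Because $J$ contains a quartic term, the powers $g(u)=|u|^{p-2}u$ with $2<p<4$ are harder. They were treated, among others, by Ruiz--Siciliano \cite{RS}, Zhang--Liu--Tang--Zhang \cite{ZLTZ} and Huang--Zhang--Zhong \cite{HZZ}. In these three papers $V$ is positive and bounded, and satisfies a condition on $x\cdot\nabla V$.

Local linking was applied to sign-changing potentials by Shen--Han \cite{SH} for $N=1$, and by Liu--Zhou \cite{LZ} in higher dimensions. Under $(V)$ and $(g_0)$ below, Theorem 1.1 of \cite{LZ} gives a nontrivial solution provided that $g(t)=o(t)$ at zero, that
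\begin{equation}\label{AR}
0<\mu G(t)\le tg(t)\quad\text{for }t\ne0,\qquad\text{with }\mu>4,
\end{equation}
and that $0$ is not an eigenvalue of $-\Delta+V$. Their Theorem 1.2 gives infinitely many solutions for odd $g$. Silva--Silva \cite{SS} considered cubic and supercubic nonlinearities interacting with higher eigenvalues. Yin--Liu--Li \cite{YLL} studied the equation with the opposite sign in front of the quasilinear term. We know of no earlier result for \eqref{e1} that covers the powers $2<p<4$ with an indefinite confining potential.

Our aim is to determine how far the exponent $4$ can be lowered. The answer depends on the growth of $V$. Let $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ otherwise. We use the following conditions.
\begin{itemize}
\item[$(V)$] $V$ is continuous and bounded below, and every set $\{V\le L\}$ has finite measure.
\item[$(g_0)$] $g$ is continuous, and $|g(t)|\le C(|t|+|t|^{q-1})$ for some $q\in(4,2\cdot2^*)$.
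\item[$(g_1)$] $G(t)/t^2\to+\infty$ as $|t|\to\infty$, and there are $\mu>2$ and $b\ge0$ such that $\mu G(t)\le tg(t)+bt^2$ for all $t$.
\end{itemize}
Fix $m>0$ with $\tilde V:=V+m\ge1$. For $0<a<\infty$ we also consider the condition
\begin{itemize}
\item[$(V_a)$] for a suitable choice of $m$, $\tilde V(tx)\le t^a\tilde V(x)$ for all $x\in\R^N$ and $t\ge1$.
\end{itemize}
For $V\in C^1$ this means $x\cdot\nabla V\le aV+C$. By convention, $(V_\infty)$ is no condition at all. Set
\[
p_a=\frac{4(a+1)}{a+2},\qquad p_\infty=4 .
\]
The map $a\mapsto p_a$ increases from $2$ to $4$. We shall assume one of the following.
\begin{itemize}
\item[$(H_1)$] $(V_a)$ holds for some $a\in(0,\infty]$, and $\mu>p_a$.
\item[$(H_2)$] $\mu=4$, the limit $\beta=\lim_{|t|\to\infty}G(t)/t^4\in(0,\infty]$ exists, and $q<4+\frac4{N-2}$ if $N\ge3$.
\end{itemize}

Two features of the problem shape the proofs. First, for $\mu<4$ no bound on Cerami sequences is available, and $J$ need not tend to $-\infty$ along rays. We combine a gradient flow on bounded sets with the action $u\mapsto tu(t^{-\theta}\cdot)$, $\theta=2/(a+2)$, which lowers the energy outside a bounded set. The use of dilations in minimax arguments goes back to \cite{Je,HIT}. It appears for \eqref{e1} in \cite{RS}, and for indefinite Schr\"odinger--Poisson systems in Liu--Mosconi \cite{LM}. Second, the quasilinear term helps us. It absorbs the negative part of the quadratic form at infinity, and it produces a local linking when the form is degenerate. From the local linking we proceed along the lines of \cite{BN,LW}.

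Let
\[
X=\Big\{u\in H^1(\R^N):\ \|u\|_X^2:=\int(|\nabla u|^2+\tilde Vu^2)<\infty\Big\},\qquad
\cX=\{u\in X:\ u\nabla u\in L^2\}.
\]
By \cite{BW}, the embedding $X\hookrightarrow L^2$ is compact. Hence $-\Delta+V$ has eigenvalues $\lambda_1\le\lambda_2\le\cdots\to\infty$, with an $L^2$-orthonormal basis of eigenfunctions $\phi_i$. A \emph{solution} of \eqref{e1} is a locally bounded $u\in\cX$ that satisfies the equation weakly.

\begin{thm}\label{t1}
Assume $(V)$, $(g_0)$, $(g_1)$, one of $(H_1)$, $(H_2)$, and $g(t)=o(t)$ as $t\to0$. If $0$ is an eigenvalue of $-\Delta+V$, assume also that
\begin{equation}\label{res}
\limsup_{t\to0}\frac{G(t)}{t^4}\le0\qquad\text{or}\qquad\lim_{t\to0}\frac{G(t)}{t^4}=+\infty .
\end{equation}
Then \eqref{e1} has a nontrivial solution.
\end{thm}

\begin{thm}\label{t2}
Assume $(V)$, $(g_0)$, $(g_1)$ and one of $(H_1)$, $(H_2)$. If $g$ is odd, there are solutions $u_n$ of \eqref{e1} with $J(u_n)\to+\infty$.
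\end{thm}

\begin{rem}
Condition \eqref{AR} implies $(g_1)$, $(H_1)$ with $a=\infty$, and $G(t)=O(|t|^\mu)$ at zero. So both theorems of \cite{LZ} are included, and their spectral hypothesis can be dropped. Condition $(H_2)$ admits $t^3$ and $t^3\log(1+|t|)$ with any potential satisfying $(V)$; this case may overlap with \cite{SS}. For $V=\log(1+|x|^2)-\omega$, every $\mu>2$ is allowed.
\end{rem}

The next two theorems show that $p_a$ is the true threshold.

\begin{thm}\label{t3}
Let $g(t)=|t|^{p-2}t$ and $0<a<\infty$, and assume $(V)$.
\begin{enumerate}
\item If $2<p<p_a$ and $V\ge c|x|^a-C$ with $c>0$, then $J$ is bounded on the set of all solutions. If also $\lambda_1\le0$, a nontrivial solution exists.
\item If $p=p_a$ and $V=\kappa(1+|x|^a)$ with $\kappa$ large, there is no nontrivial solution.
\item If $p_a\le p<4$ and $V(x)=o(|x|^a)$ at infinity, then for almost every $\omega\in\R$ the conclusion of Theorem \ref{t2} holds for the potential $V-\omega$.
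\end{enumerate}
\end{thm}

\begin{thm}\label{t4}
For each $N$ there are $R>0$ and an even continuous function $\zeta\ge1$, equal to $1$ outside a bounded interval, with the following property. For all sufficiently large $a$, if
\[
V(x)=|x/R|^a-1,\qquad g(t)=\zeta(t)|t|^{p_a-2}t,
\]
then $\lambda_1<0$ and \eqref{e1} has no nontrivial solution. For $N\le20$ one can take $\zeta\equiv1$.
\end{thm}

This example satisfies all the hypotheses of Theorems \ref{t1} and \ref{t2}, except that $\mu=p_a$. Thus even for indefinite potentials the inequality in $(H_1)$ must be strict, and no $\mu<4$ works for all $V$ satisfying $(V)$. Theorems \ref{t2} and \ref{t3} give at once:

\begin{cor}
Let $g(t)=|t|^{p-2}t$ with $2<p<2\cdot2^*$.
\begin{enumerate}
\item Equation \eqref{e1} has a nontrivial solution for every $V$ satisfying $(V)$ if and only if $p\ge4$.
\item Let $V=\kappa|x|^a-\omega$ with $\kappa>0$. The energies of the solutions are unbounded if $p>p_a$ and bounded if $p<p_a$. If $\lambda_1\le0$, a nontrivial solution exists for every $p\ne p_a$.
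\end{enumerate}
\end{cor}

For the harmonic trap the threshold is $p_2=3$. We do not know whether the null set of frequencies in Theorem \ref{t3}(3) can be removed without $(V_a)$, or whether Theorem \ref{t4} holds for every $a$.

Section 2 sets up the variational problem and proves a deformation lemma. Theorems \ref{t1} and \ref{t2} are proved in Sections 3 and 4, and Theorems \ref{t3} and \ref{t4} in Section 5.

\section{Variational reformulation and deformation lemma}

Conditions $(V)$ and $(g_0)$ are assumed from now on. We write $|\cdot|_s$ for the $L^s$-norm and set
\[
\cA(u)=\int|\nabla u|^2,\qquad\cB(u)=\int u^2|\nabla u|^2,\qquad\rho(u)=\|u\|_X^2+2\cB(u).
\]
Nash's inequality, applied to $u^2$, gives
\begin{equation}\label{nash}
|u|_4^4\le C\cB(u)^{\frac N{N+2}}|u|_2^{\frac8{N+2}}\le\eps\cB(u)+C_\eps|u|_2^4 .
\end{equation}
With the Sobolev inequality for $u^2$ it follows that
\begin{equation}\label{sob}
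|u|_s^4\le C_s\big(\cB(u)+|u|_2^4\big),\qquad4\le s<2\cdot2^* .
\end{equation}
As in \cite{LWW,CJ}, let $f$ be the inverse of $s\mapsto\int_0^s\sqrt{1+2\tau^2}\,d\tau$, so that $\dot f=(1+2f^2)^{-1/2}$. Put $F=f^2$.

\begin{prop}\label{p1}
For all real $s,t$ and all $\lambda\ge1$:
\begin{enumerate}
\item $\max\{|s|,s^2/\sqrt2\}\le|f^{-1}(s)|\le|s|+s^2/\sqrt2$;
\item $|f\dot f|\le1$ and $F(t)\le t\dot F(t)\le2F(t)$;
\item $F$ is convex, $\lambda F(t)\le F(\lambda t)\le\lambda^2F(t)$, and
\[
F(s+t)\le2F(s)+2F(t),\qquad|\dot F(s)t|\le F(s)+2F(t).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) is clear from the integral, and (2) is in \cite{CJ}. The function $\dot F=2f/\sqrt{1+2f^2}$ is increasing, and (2) gives the bounds on $F(\lambda t)$. The rest follows from $F(s+t)\le\frac12F(2s)+\frac12F(2t)$ and $\pm\dot F(s)t\le F(s\pm t)-F(s)$.
\end{proof}

Let $\Psi(v)=\int(|\nabla v|^2+\tilde VF(v))$. For unbounded $V$, a bound on $\Psi(v)$ need not control $\int\tilde Vv^2$. We therefore use none of the lemmas of \cite{LZ}, which are set in $X$. Instead we work in the Orlicz space of \cite{LWW},
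\[
E=\{v\in H^1(\R^N):\Psi(v)<\infty\},\qquad\|v\|=\inf\{\lambda>0:\Psi(v/\lambda)\le1\}.
\]
If $u=f(v)$, then $|\nabla v|^2=(1+2u^2)|\nabla u|^2$. By Proposition \ref{p1}(1) and \eqref{nash}, $f$ maps $E$ bijectively onto $\cX$, and $\Psi(v)=\rho(u)$. We give $\cX$ the topology that makes this map a homeomorphism. We always write $u=f(v)$ and $u_n=f(v_n)$.

\begin{lem}\label{lE}
\begin{enumerate}
\item $E$ is a Banach space, continuously embedded in $H^1$, and $\Psi(v)$ lies between $\|v\|$ and $\|v\|^2$. If $\chi_R=\chi(\cdot/R)$ are standard cut-off functions, then $\chi_Rv\to v$ uniformly on compact subsets of $E$. The space $C_c^\infty$ is dense in $E$.
\item A bounded sequence in $E$ has a subsequence such that, for some $v\in E$, we have $v_n\to v$ a.e., weakly in $H^1$ and strongly in $L^s$ for $2\le s<2^*$. Moreover $u_n\to u$ in $L^s$ for $2\le s<2\cdot2^*$, and $\Psi(v)\le\liminf\Psi(v_n)$.
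\item $v_n\to v$ in $E$ if and only if $u_n\to u$ in $L^2$ and $\rho(u_n)\to\rho(u)$. In that case $\cA(u_n)\to\cA(u)$, $\cB(u_n)\to\cB(u)$, and $\tilde Vu_n^2\to\tilde Vu^2$ in $L^1$.
\item For every $\eps>0$ there is $C_\eps$ such that $|u|_2^2\le\eps\rho(u)+C_\eps$ on $\cX$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Proposition \ref{p1}(3) shows that $\|\cdot\|$ is a norm and gives the comparison with $\Psi$. The embedding follows from $|v|\le|u|+u^2$ and \eqref{nash}, and completeness from Fatou's lemma. The operators $v\mapsto\chi_Rv$, $R\ge1$, are uniformly bounded, and they tend pointwise to the identity by dominated convergence. On functions supported in a fixed ball the norms of $E$ and $H^1$ are equivalent, so we may mollify.

(2) The sequence $u_n$ is bounded in $X$, so a subsequence converges in $L^2$ and a.e. Now use \eqref{sob}, interpolation, the bound $|v_n|\le|u_n|+u_n^2$ and Fatou's lemma.

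(3) The convex function $\Psi$ is bounded on bounded sets, hence continuous, and $f$ is $1$-Lipschitz. This proves necessity. For the converse, pass to a subsequence as in (2). Each of $\cA(u_n)$, $\cB(u_n)$ and $\int\tilde Vu_n^2$ is lower semicontinuous along it, so each converges to its value at $u$. Thus $\nabla v_n\to\nabla v$ in $L^2$ and $\tilde Vu_n^2\to\tilde Vu^2$ in $L^1$. Since $F(v_n-v)\le2u_n^2+2u^2$, we get $\Psi(v_n-v)\to0$.

(4) Suppose $|u_n|_2^2>\eps\rho(u_n)+n$. Then $h_n=u_n/|u_n|_2$ is bounded in $X$ and $\cB(h_n)\to0$. By \eqref{nash}, $h_n\to0$ in $L^4$. But a subsequence converges in $L^2$ to a function of norm one, a contradiction.
\end{proof}

Define $\Phi(v)=J(f(v))$ and $k(t)=g(f(t))\dot f(t)$. Then $|k(t)|\le C(|t|+|t|^{q/2-1})$, and $2<q/2<2^*$. By Proposition \ref{p1}(3), Lemma \ref{lE} and dominated convergence, $\Phi$ is continuous and bounded on bounded sets. It has a G\^ateaux derivative $\Phi'(v)\in E^*$,
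\[
\langle\Phi'(v),\psi\rangle=\int\big(\nabla v\cdot\nabla\psi+Vf(v)\dot f(v)\psi-k(v)\psi\big),
\]
which is jointly continuous in $(v,\psi)$. The same is true of $\Psi$ and of $M(v):=|f(v)|_2^2$.

The critical points of $\Phi$ correspond exactly to the solutions of \eqref{e1}. Indeed, critical points are locally bounded by subcritical elliptic regularity. For locally bounded $v$, the substitution $\varphi=\dot f(v)\psi$ identifies the two weak formulations on bounded $H^1$ functions with compact support; see \cite{CJ}.

The function $\psi_v=f(v)/\dot f(v)$ satisfies $|\psi_v|\le2|v|$ and $|\nabla\psi_v|\le2|\nabla v|$. Hence $\|\psi_v\|\le2\|v\|$, and
\begin{equation}\label{neh}
\langle\Phi'(v),\psi_v\rangle=\cA(u)+4\cB(u)+\int Vu^2-\int g(u)u .
\end{equation}

\begin{lem}\label{lPS}
If $v_n$ is bounded in $E$ and $\|\Phi'(v_n)\|\to0$, then a subsequence converges to a critical point.
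\end{lem}

\begin{proof}
Take $v$ as in Lemma \ref{lE}(2). By convexity,
\[
\Psi(v)-\Psi(v_n)\ge\langle\Psi'(v_n),v-v_n\rangle
=2\langle\Phi'(v_n),v-v_n\rangle+\int\big(2k(v_n)+m\dot F(v_n)\big)(v-v_n).
\]
The right side tends to $0$. So $\Psi(v_n)\to\Psi(v)$, and Lemma \ref{lE}(3) applies.
\end{proof}

Under $(g_1)$, put $G_b(t)=G(t)-\frac b{\mu-2}t^2$. For fixed $s$, the function $t\mapsto t^{-\mu}G_b(ts)$ is nondecreasing on $(0,\infty)$. Also $G_b(s)>0$ for large $|s|$. Therefore, with some $c>0$,
\begin{equation}\label{Gb}
G_b(ts)\ge t^\mu G_b(s)\quad(t\ge1),\qquad G(s)\ge c|s|^\mu-Cs^2 .
\end{equation}
In particular $\mu\le q$. With $m_0=\frac m2+\frac b{\mu-2}$ we have
\begin{equation}\label{Jp}
J_+(u):=J(u)+m_0|u|_2^2=\frac12\rho(u)-\int G_b(u).
\end{equation}
Given $a$, put $\theta=2/(a+2)$, with $\theta=0$ if $a=\infty$, and define
\[
u_t(x)=t\,u(t^{-\theta}x).
\]
Note that $p_a=4-2\theta$, and that $p_a=2+a\theta$ when $a$ is finite.

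\begin{lem}\label{lsc}
Assume $(g_1)$ and $(H_1)$. Let $d=\mu+N\theta$ and $\delta=\mu-p_a$. The map $(t,u)\mapsto u_t$ is continuous from $[1,\infty)\times\cX$ to $\cX$, and there is $A_0>0$ such that
\begin{equation}\label{key}
t^{-d}J(u_t)\le J(u)-(1-t^{-\delta})\big(\tfrac14\rho(u)-A_0\big),\qquad t\ge1,\ u\in\cX .
\end{equation}
Moreover $J(u_t)\to-\infty$ as $t\to\infty$, uniformly on compact subsets of $\cX\setminus\{0\}$.
\end{lem}

\begin{proof}
By $(V_a)$,
\begin{equation}\label{rt}
\rho(u_t)=t^{N\theta}\Big(t^{2-2\theta}\cA(u)+2t^{4-2\theta}\cB(u)+t^2\int\tilde V(t^\theta x)u^2\Big)\le t^{N\theta+p_a}\rho(u).
\end{equation}
Continuity follows from this formula and Lemma \ref{lE}(3), because $\tilde V(t^\theta x)\le C\tilde V(x)$ for bounded $t$. From \eqref{Gb}--\eqref{rt},
\begin{align*}
t^{-d}J(u_t)&\le\tfrac12t^{-\delta}\rho(u)-\int G_b(u)-m_0t^{2-\mu}|u|_2^2\\
&=J(u)-\tfrac12(1-t^{-\delta})\rho(u)+m_0(1-t^{2-\mu})|u|_2^2 .
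\end{align*}
Since $0<\delta<\mu-2$, we have $1-t^{2-\mu}\le\frac{\mu-2}\delta(1-t^{-\delta})$. Now Lemma \ref{lE}(4) gives \eqref{key}. The last claim follows from $t^{-N\theta}J(u_t)\le Ct^{p_a}\rho(u)-ct^\mu|u|_\mu^\mu$.
\end{proof}

Under $(H_2)$ we use instead a strong form of the Cerami condition. Write $\Phi_s=\Phi+sM$.

\begin{lem}\label{lC}
Assume $(g_1)$ and $(H_2)$. Let $s_n$ be bounded, put $M_n=M(v_n)$, and suppose that
\[
\Phi_{s_n}(v_n)\le C(1+M_n),\qquad(1+\|v_n\|)\|\Phi_{s_n}'(v_n)\|\le C(1+M_n).
\]
Then $v_n$ is bounded in $E$.
\end{lem}

\begin{proof}
Let $H(t)=tg(t)-4G(t)+bt^2\ge0$. Computing $4\Phi_{s_n}(v_n)-\langle\Phi_{s_n}'(v_n),\psi_{v_n}\rangle$ by \eqref{neh}, we find
\begin{equation}\label{c1}
\|u_n\|_X^2+\int H(u_n)\le C(1+M_n).
\end{equation}
We first show that $M_n$ is bounded. Suppose $M_n\to\infty$ along a subsequence. We may assume that $h_n=u_n/\sqrt{M_n}\to h$ in $L^2$ and a.e., with $|h|_2=1$. By Proposition \ref{p1}(1), $w_n=v_n/M_n$ converges in $L^1_{\rm loc}$ and a.e.\ to $w=h|h|/\sqrt2\in L^1\setminus\{0\}$. Hence $\liminf\|v_n\|/M_n>0$, and so $\|\Phi_{s_n}'(v_n)\|$ is bounded.

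Suppose $\beta<\infty$. For $u\ne0$ we have
\[
k(v)=\frac{H(u)+4G(u)-bu^2}{u\sqrt{1+2u^2}} .
\]
Consequently $|k(v)-4\beta v|\le\eps(u^2+H(u))+C_\eps$ for every $\eps>0$. By \eqref{c1}, $k(v_n)/M_n\to4\beta w$ in $L^1_{\rm loc}$. Letting $n\to\infty$ in $M_n^{-1}\langle\Phi_{s_n}'(v_n),\varphi\rangle$ for $\varphi\in C_c^\infty$, we get $-\Delta w=4\beta w$ in $\R^N$. The continuous function $\hat w$ then vanishes off a sphere. So $w=0$, a contradiction.

Suppose $\beta=\infty$. Then $g(t)/t^3\to\infty$ as $|t|\to\infty$, and $tg(t)\ge-C_1t^2$ for some $C_1>0$. So $k_1=k+C_1f\dot f$ satisfies $tk_1(t)\ge0$ and $k_1(t)/t\to\infty$. We test with $\psi_n=\max\{-M_n,\min\{v_n,M_n\}\}$. Here $\|\psi_n\|\le\|v_n\|$ and $|f(v_n)\dot f(v_n)\psi_n|\le u_n^2$. Also $u_n^2\le\sqrt2M_n$ wherever $|v_n|\le M_n$. Using \eqref{c1},
\[
\int k_1(v_n)\psi_n\le(1+2\sqrt2M_n)\cA(u_n)+CM_n\le CM_n^2 .
\]
But $M_n^{-2}k_1(v_n)\psi_n$ is nonnegative and tends to $+\infty$ a.e.\ on $\{w\ne0\}$. This contradicts Fatou's lemma.

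Thus $M_n$ is bounded, and so is $\|u_n\|_X$. The energy bound gives $\cB(u_n)\le C+C|u_n|_q^q$, which finishes the proof if $N\le2$. If $N\ge3$, let $q_0=4+\frac4{N-2}$. By the H\"older and Sobolev inequalities,
\[
|u_n|_{q_0}^{q_0}\le|u_n|_{2\cdot2^*}^4|u_n|_{2^*}^{q_0-4}\le C\cB(u_n).
\]
Since $|t|^q\le\eps|t|^{q_0}+C_\eps t^2$, we conclude that $\cB(u_n)$ is bounded.
\end{proof}

We do not claim that $\Phi$ is of class $C^1$. The usual pseudo-gradient construction needs less, as we now recall.

\begin{lem}\label{lfl}
Let $O\subset E$ be open, and let $I:O\to\R$ be continuous, with a G\^ateaux derivative such that $\langle I'(v),\psi\rangle$ is jointly continuous. Let $K\subset O$ be closed in $E$, and suppose $(1+\|v\|)\|I'(v)\|>\sigma>0$ on $K$. Then there is a continuous flow $\eta$ on $E$ with these properties:
\begin{enumerate}
\item $\eta$ fixes the points outside $O$, and $1+\|\eta(t,v)\|\le\mathrm e^t(1+\|v\|)$ for $t\ge0$;
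\item $\frac d{dt}I(\eta)\le0$ along the orbits in $O$, and $\frac d{dt}I(\eta)\le-\sigma$ whenever $\eta\in K$.
\end{enumerate}
If $O$ and $K$ are symmetric and $I$ is even, $\eta$ can be taken odd in $v$.
\end{lem}

\begin{proof}
Each point of $K$ has a neighborhood in $O$ on which some fixed vector $\psi$ satisfies $\|\psi\|<1+\|v\|$ and $\langle I'(v),\psi\rangle<-\sigma$. On $E\setminus K$ use the zero vector. Patch these vectors by a locally Lipschitz partition of unity, take the odd part in the symmetric case, and integrate the resulting field. Joint continuity justifies the chain rule along the orbits.
\end{proof}

A \emph{deformation} is a continuous map $\eta:[0,1]\times E\to E$ with $\eta(0,v)=v$ and $\Phi(\eta(t,v))\le\Phi(v)$, which is odd in $v$ when $g$ is odd.

\begin{lem}\label{ldef}
Suppose that $c$ is not a critical value of $\Phi$, and let $0<R<\infty$. For every small $\eps>0$ there is a deformation $\eta$ that fixes the points of $\{\Phi\le c-2\eps\}$ and satisfies
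\[
\Phi(\eta(1,v))\le c-\eps\qquad\text{whenever }\Phi(v)\le c+\eps\text{ and }\Psi(v)\le R .
\]
If $(g_1)$ and one of $(H_1)$, $(H_2)$ hold, the same is true with $R=\infty$.
\end{lem}

\begin{proof}
Let $R_1=\mathrm e(2+R)$. By Lemma \ref{lPS} there is $\sigma>0$ such that $(1+\|v\|)\|\Phi'(v)\|>\sigma$ if $\|v\|\le R_1$ and $|\Phi(v)-c|\le\sigma$. For $\eps<\sigma/2$, apply Lemma \ref{lfl} with
\[
O=\{|\Phi-c|<2\eps\},\qquad K=\{|\Phi-c|\le\eps,\ \|v\|\le R_1\}.
\]
An orbit starting in $\{\Psi\le R\}$ stays in $\{\|v\|\le R_1\}$ up to time $1$, so the first claim follows. Under $(H_2)$, Lemma \ref{lC} allows us to take $R=R_1=\infty$ in this argument.

Now assume $(H_1)$. If $|J(u)-c|\le1$, $1\le t\le2$ and $\rho(u)\ge R_0\ge4A_0$, then \eqref{key} gives
\[
J(u_t)-J(u)\le(t^d-1)(|c|+1)-(1-t^{-\delta})\big(\tfrac14R_0-A_0\big).
\]
Fix $R_0$ so large that the right side is at most $-(t-1)$ on $[1,2]$. For $\eps\le\frac12$, choose a continuous function $\tau\in[0,1]$ of the pair $(\rho(u),J(u))$ such that
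\begin{itemize}
\item $\tau=0$ if $\rho\le R_0$ or $|J-c|\ge2\eps$;
\item $\tau=1$ if $\rho\ge R_0+1$ and $|J-c|\le\eps$.
\end{itemize}
Then $(s,u)\mapsto u_{1+s\tau}$ is a deformation that fixes the points of $\{J\le c-2\eps\}$. By \eqref{rt}, at $s=1$ it maps $\{J\le c+\eps\}$ into
\[
\{J\le c-\eps\}\cup\{J\le c+\eps,\ \rho\le2^d(R_0+1)\}.
\]
Follow it by the deformation already constructed for $R=2^d(R_0+1)$, a number independent of $\eps$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

The hypotheses of Theorem \ref{t1} hold throughout this section. Let $X^-$, $X^0$, $X^+$ be the negative, null and positive spectral subspaces of $\mathfrak Q(u)=\int(|\nabla u|^2+Vu^2)$. They are mutually orthogonal both in $L^2$ and in $X$. If $G(t)/t^4\to+\infty$ at zero, put $Y=X^-\oplus X^0$ and $Z=X^+$. Otherwise put $Y=X^-$ and $Z=X^0\oplus X^+$.

Kato's inequality gives $-\Delta|\phi_i|\le(\lambda_i+m)|\phi_i|$, so the eigenfunctions are bounded. Hence $Y\subset\cX$, and the inclusion is continuous by Lemma \ref{lE}(3).

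\begin{lem}\label{lloc}
There are $r,\alpha>0$ such that
\begin{enumerate}
\item $J(y)<0$ for $y\in Y$ with $0<|y|_2\le r$;
\item for $u\in Z\cap\cX$, we have $J(u)\ge0$ if $\rho(u)\le r$, and $J(u)\ge\alpha$ if $\rho(u)=r$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $J=\frac12\mathfrak Q+\cB-\int G$. All norms on $Y$ are equivalent, so $\cB(y)\le|y|_\infty^2\cA(y)\le C|y|_2^4$. If $Y=X^-$, then $\mathfrak Q(y)\le-c|y|_2^2$ and $\int G(y)=o(|y|_2^2)$. In the other case, $\mathfrak Q(y)\le0$ and $|y|_2^{-4}\int G(y)\to+\infty$ as $y\to0$. This proves (1).

If $Z=X^+$, then $\frac12\mathfrak Q+\cB\ge c\rho$ on $Z\cap\cX$. Since $G(t)\le\eps t^2+C_\eps|t|^q$, inequality \eqref{sob} gives $\int G(u)\le\eps\rho(u)+C_\eps\rho(u)^{q/4}$ for $\rho(u)\le1$. As $q>4$, (2) follows.

It remains to treat $Z=X^0\oplus X^+$ with $X^0\ne\{0\}$. By \eqref{res}, we then have $G(t)\le\eps t^4+C_\eps|t|^q$. Write $u=u^0+u^+$ and set $\cD(u)=\cB(u)+\|u^+\|_X^4$. We claim that
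\begin{equation}\label{D}
|u|_2^4\le C\cD(u),\qquad u\in Z\cap\cX .
\end{equation}
Both sides are homogeneous of degree four. If \eqref{D} failed, there would be $u_n$ with $|u_n|_2=1$ and $\cD(u_n)\to0$. Since $\dim X^0<\infty$, a subsequence would converge in $L^2$ to a nonzero function. But $u_n\to0$ in $L^4$ by \eqref{nash}. This proves the claim.

By \eqref{sob} and \eqref{D}, $\int G(u)\le C\eps\cD(u)+C_\eps\cD(u)^{q/4}$. When $\rho(u)$ is small, $\cD(u)$ is small and $\frac12\mathfrak Q(u)\ge c\|u^+\|_X^2\ge\|u^+\|_X^4$. Hence $J(u)\ge\frac12\cD(u)$. Finally, \eqref{D} gives $\rho(u)\le C(\cD(u)^{1/2}+\cD(u))$, and (2) follows.
\end{proof}

The next lemma takes the place of the critical groups at infinity.

\begin{lem}\label{linf}
The set $\{J<0\}$ is nonempty. There is $A>0$ such that every continuous map $\gamma$ from a finite-dimensional sphere $S$ into $\{J<-A\}$ is null-homotopic in $\{J<0\}$.
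\end{lem}

\begin{proof}
\emph{Case $(H_1)$.} The first claim follows from Lemma \ref{lsc}. Take $A=A_0$. By \eqref{key}, $J(\gamma(z)_t)<0$ for all $z\in S$ and $t\ge1$. The cone over the compact set $f^{-1}(\gamma(S))$ is $\sigma$-compact, so by Baire's theorem it omits some point $-v_*$ of $E$. The segments to $v_*$ then give a null-homotopy $h$ of $\gamma$ in $\cX\setminus\{0\}$. Its image is compact, so Lemma \ref{lsc} gives $T\ge1$ with $J(h_T)<0$ throughout. First move $\gamma$ to $\gamma_T$, and then follow $h_T$.

\emph{Case $(H_2)$.} By Lemma \ref{lC} and the boundedness of $\Phi$ on bounded sets, there is $A>0$ such that
\[
(1+\|v\|)\|\Phi_s'(v)\|>M(v)\qquad\text{if }0\le s\le m_0+1\text{ and }\Phi_s(v)\le-A .
\]
Let $I=(\Phi+A)/M$ on $E\setminus\{0\}$, and $O=\{-m_0-1<I<0\}$. For $v\in O$ and $s=-I(v)$ we have $\Phi_s(v)=-A$ and $M(v)I'(v)=\Phi_s'(v)$. Hence $(1+\|v\|)\|I'(v)\|>1$ on $O$. View $\gamma$ as a map into $E$. The set $K=\{-m_0\le I\le\max I\circ\gamma\}$ lies in $O$, and it is closed in $E$ because $I\to+\infty$ at the origin. In time $m_0$, the flow of Lemma \ref{lfl} moves $\gamma$ inside $\{I<0\}\subset\{J<0\}$ to a map into $\{I\le-m_0\}\subset\{J_+<0\}$.

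The set $\{J_+<0\}$ is open. By Lemma \ref{lE}(1), a linear homotopy in $E$ within this set leads to a map $\gamma_1:S\to\cX$ whose values are all supported in one closed ball. By \eqref{Gb} and \eqref{Jp},
\begin{equation}\label{ray}
J(t\gamma_1(z))\le t^4\max J_+\circ\gamma_1<0,\qquad t\ge1 .
\end{equation}
Dilating and translating a test function, we find $\varphi\in C_c^\infty$, supported outside that ball, with $\cB(\varphi)<\beta|\varphi|_4^4$. By Fatou's lemma, $J(s\varphi)\to-\infty$ as $s\to\infty$. In particular $\{J<0\}\ne\emptyset$. Choose $T\ge1$ and then $s_0>0$ so that
\[
\max_zJ(T\gamma_1(z))<-\sup_{s\ge0}J(s\varphi),\qquad J(s_0\varphi)<-\max_{z,\ 0\le t\le T}J(t\gamma_1(z)).
\]
The supports are disjoint, so $J(t\gamma_1+s\varphi)=J(t\gamma_1)+J(s\varphi)$. Move $(t,s)$ along the polygon
\[
(1,0)\to(T,0)\to(T,s_0)\to(0,s_0).
\]
By \eqref{ray} and the choice of $T$ and $s_0$, this contracts $\gamma_1$ to $s_0\varphi$ inside $\{J<0\}$.
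\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $0$ is the only critical point of $\Phi$. Let
\[
D=\{y\in Y:|y|_2\le r\},\qquad Q=\{(y,s)\in Y\times[0,\infty):|y|_2^2+s^2\le r^2\}.
\]
The boundary $\partial Q$ consists of $D\times\{0\}$ and a closed hemisphere $\Sigma$. We claim that there is a continuous $\gamma_0:\partial Q\to\cX$ with $\gamma_0(y,0)=y$ and $J\circ\gamma_0<0$ on $\Sigma$.

If $Y=\{0\}$, this only requires $\{J<0\}\ne\emptyset$. Otherwise, consider the infimum of $\max J\circ\gamma$ over all maps $\gamma:\partial D\to\{J<0\}$ homotopic in $\{J<0\}$ to the inclusion. It is negative by Lemma \ref{lloc}. If it were finite, it would be a critical value by Lemma \ref{ldef}. So it equals $-\infty$. By Lemma \ref{linf}, the inclusion of $\partial D$ is null-homotopic in $\{J<0\}$, which proves the claim.

Let $\Gamma$ be the set of continuous extensions $\gamma:Q\to\cX$ of $\gamma_0$. It is nonempty because $\cX$ is homeomorphic to $E$. Let $P$ be the $L^2$-orthogonal projection onto $Y$, and put
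\[
\Lambda(u)=\rho(u)\frac{|u-Pu|_2}{|u|_2},\qquad\Lambda(0)=0 .
\]
This function is continuous on $\cX$, vanishes on $Y$, and equals $\rho$ on $Z\cap\cX$. For $\gamma\in\Gamma$ set $\Theta=(P\gamma,\Lambda\circ\gamma):Q\to Y\times[0,\infty)$. On $D\times\{0\}$ it is the identity. On $\Sigma$ it avoids $\{0\}\times[0,r]$, by Lemma \ref{lloc}(2). Hence the Brouwer degree $\deg(\Theta,Q,(0,s))$ does not depend on $s\in(0,r]$.

On $\Sigma$, the homotopy $(1-\tau)\Theta+\tau\,\mathrm{id}$ never takes the value $(0,0)$. Indeed, for $\tau>0$ its second component can vanish only on $\partial D\times\{0\}$, where $\Theta$ is the identity. By compactness, the homotopy avoids $(0,s)$ on $\partial Q$ for small $s>0$. So the degree is $1$, and $\gamma(Q)$ meets $Z\cap\{\rho=r\}$. Therefore
\[
c:=\inf_{\gamma\in\Gamma}\max_QJ\circ\gamma\ge\alpha>0=\max_{\partial Q}J\circ\gamma_0 .
\]
By Lemma \ref{ldef}, $c$ is a critical value. This contradicts our assumption.
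\end{proof}

\section{Multiplicity result}

Let $D$ be a closed ball about $0$, for some norm, in a finite-dimensional subspace of $C_c^\infty$. We denote by $\Gamma_D$ the set of odd continuous maps $D\to\cX$ that equal the identity on $\partial D$. The following estimate uses only $(V)$ and $(g_0)$.

\begin{lem}\label{lBU}
For every $r>0$ there is an integer $j$ such that, if $\dim D=j$ and $\rho>r$ on $\partial D$, then $\max_DJ\circ\gamma\ge r/4$ for all $\gamma\in\Gamma_D$.
\end{lem}

\begin{proof}
Let $S_j$ be the set of $u\in\cX$ with $\rho(u)=r$ that are $L^2$-orthogonal to $\phi_1,\dots,\phi_{j-1}$. On $S_j$ we have $|u|_2^2\le r/(\lambda_j+m)$. By \eqref{sob} and interpolation, $\sup_{S_j}|u|_q\to0$ as well. Hence $J\ge r/4$ on $S_j$ for large $j$. The set $\{z\in D:\rho(\gamma(z))<r\}$ is a symmetric open neighborhood of $0$ in the interior of $D$. By the Borsuk--Ulam theorem, its boundary contains a point $z$ with $\int\gamma(z)\phi_i=0$ for all $i<j$. Then $\gamma(z)\in S_j$.
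\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Given $r>0$, take $j$ from Lemma \ref{lBU}, and let $D_0$ be a $j$-dimensional ball in $C_c^\infty$. Under $(H_1)$, let $D$ be the image of $D_0$ under the linear map $u\mapsto u_t$. Under $(H_2)$, fix $\beta'\in(0,\beta)$ and dilate the functions of $D_0$ in $x$ until $\cB(u)\le\frac12\beta'|u|_4^4$ on $\partial D_0$. Then let $D=tD_0$, and note that $G(s)\ge\beta's^4-Cs^2$.

In both cases $\max_{\partial D}J\to-\infty$ as $t\to\infty$. Since $\Phi$ is bounded on bounded sets, for large $t$ we have $J<0$ and $\rho>r$ on $\partial D$. Thus
\[
c=\inf_{\gamma\in\Gamma_D}\max_DJ\circ\gamma\ge r/4,
\]
and $c$ is a critical value by Lemma \ref{ldef}. As $r$ is arbitrary, the theorem follows.
\end{proof}

\section{Sharpness of the threshold}

\begin{lem}\label{lI}
For $0<a<\infty$ there is $C_a$ such that
\[
\int|u|^{p_a}\le\cB(u)+C_a\int|x|^au^2,\qquad u\in\cX .
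\]
\end{lem}

\begin{proof}
Under $u\mapsto u_t$, $t>0$, all three integrals are multiplied by $t^{N\theta+p_a}$. Normalize $u$ by $\cB(u)+\int|x|^au^2=1$. Splitting $\R^N$ at $|x|=1$ and using \eqref{nash}, we get
\[
|u|_2^2\le1+C|u|_4^2\le1+C|u|_2^{4/(N+2)} .
\]
So $|u|_2$ and $|u|_4$ are bounded, and hence so is $|u|_{p_a}$. This proves $\int|u|^{p_a}\le C(\cB(u)+\int|x|^au^2)$ for all $u$. Apply this to $\lambda u$ with $\lambda$ small, and use $p_a<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(1) We have $\int|x|^au^2\le C\rho(u)$ and $|t|^p\le\eps|t|^{p_a}+C_\eps t^2$. Lemmas \ref{lI} and \ref{lE}(4) therefore give
\[
\int|u|^p+m|u|_2^2\le\tfrac12\rho(u)+C .
\]
By \eqref{neh}, every solution satisfies $\rho(u)\le2C$, so $J$ is bounded on the solutions. Also $J\ge\frac14\rho-C$, so $J$ attains its infimum by Lemma \ref{lE}(2). If $\lambda_1\le0$, then $J(t\phi_1)<0$ for small $t>0$, because $p<4$. The minimizer is then nontrivial.

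(2) If $\kappa\ge C_a$, then \eqref{neh} and Lemma \ref{lI} force every solution to vanish.

(3) We use Struwe's monotonicity trick \cite{St}. Put $J_\omega=J-\frac\omega2|u|_2^2$, which corresponds to the nonlinearity $g(t)+\omega t$. Fix positive integers $n$ and $r$, and take $j$ from Lemma \ref{lBU} applied to $J_n$. By dilation, choose a $j$-dimensional ball $D_0\subset C_c^\infty$ with $\cB(u)\le\frac1{2p}|u|_p^p$ on $\partial D_0$. Since $V=o(|x|^a)$ and $p\ge p_a$,
\[
t^{-N\theta}J_{-n}(u_t)\le t^{p_a}\big(\cB(u)+o(1)\big)-\frac{t^p}p|u|_p^p\to-\infty
\]
uniformly on $\partial D_0$. So there is a $j$-dimensional ball $D$ with $J_{-n}<0$ and $\rho>r$ on $\partial D$. The function $c(\omega)=\inf_{\Gamma_D}\max_DJ_\omega\circ\gamma$ is nonincreasing on $[-n,n]$, and $c(\omega)\ge r/4$.

Let $\omega\in(-n,n)$ be a point of differentiability, and let $L>|c'(\omega)|$. For small $h\in(0,1)$ there is $\gamma\in\Gamma_D$ with
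\[
J_\omega\circ\gamma\le J_{\omega-h}\circ\gamma\le c(\omega)+Lh .
\]
At the points $u\in\gamma(D)$ with $J_\omega(u)\ge c(\omega)-h$ we get $|u|_2^2\le2L+2$. As $|t|^p\le t^2+t^4$, inequality \eqref{nash} then gives $\rho(u)\le R$, with $R$ independent of $h$. If $c(\omega)$ were not a critical value, the first part of Lemma \ref{ldef} would provide a small $\eps$ and a deformation for this $R$. For $Lh\le\eps$, it would push all of $\gamma(D)$ down to the level $c(\omega)-\min\{h,\eps\}$ while fixing $\partial D$, which is absurd. Hence $J_\omega$ has a critical value at least $r/4$ for almost every $\omega\in(-n,n)$. Discarding countably many null sets completes the proof.
\end{proof}

The idea behind Theorem \ref{t4} is that, as $a\to\infty$, the equation degenerates at every amplitude to a nonresonant Dirichlet problem on a ball. Let $\nu_1<\nu_2$ be the first two Dirichlet eigenvalues of the ball $\Omega=\{|x|<R\}$. Among bounded domains, balls maximize the ratio of the first two eigenvalues \cite{AB}. Comparison with a cube gives $\nu_2/\nu_1\ge(N+3)/N$.

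\begin{lem}\label{lW}
One can choose $R$ and $\zeta$, with $\zeta$ of the form stated in Theorem \ref{t4}, so that the continuous function
\[
W(s)=\frac{s+\zeta(s)s^3}{f^{-1}(s)\sqrt{1+2s^2}},\qquad W(0)=1,
\]
satisfies $\nu_1<\inf W\le\sup W\le1<\nu_2$.
\end{lem}

\begin{proof}
Let $W_1$ correspond to $\zeta\equiv1$. A computation gives
\[
\frac d{ds}\frac{s+s^3}{\sqrt{1+2s^2}}=\Big(1-\frac{s^2}{(1+2s^2)^2}\Big)\sqrt{1+2s^2}.
\]
Integrating, we get $\frac78\le W_1\le1$, and $W_1(s)\to1$ as $|s|\to\infty$. If $N\le20$, then $\frac78>\frac N{N+3}$, and we take $\zeta\equiv1$.

In general, the choice $\zeta_*(s)=s^{-3}\big(f^{-1}(s)\sqrt{1+2s^2}-s\big)$ makes $W\equiv1$. This function is even, continuous with $\zeta_*(0)=\frac43$, and at least $1$. Take $\zeta=1+\chi(\zeta_*-1)$, where $\chi$ is an even cut-off function equal to $1$ on a large interval. Then $W=W_1+\chi(1-W_1)\le1$ and $\inf W>\frac N{N+3}$.

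In both cases $\nu_1/\nu_2<\inf W$, so a suitable $R$ exists.
\end{proof}

We also need a classical fact:
\begin{equation}\label{nr}
w\in H_0^1(\Omega),\quad-\Delta w=\Xi(x)w,\quad\inf W\le\Xi\le1\qquad\Longrightarrow\qquad w=0 .
\end{equation}
To see this, write $w=w_1+w_2$, with $w_1$ in the first eigenspace and $w_2\perp w_1$. Testing with $w_2-w_1$ gives
\[
\int(|\nabla w_2|^2-\Xi w_2^2)=\int(|\nabla w_1|^2-\Xi w_1^2).
\]
The left side is at least $(\nu_2-1)|w_2|_2^2$, and the right side is at most $(\nu_1-\inf W)|w_1|_2^2$. So $w_1=w_2=0$.

\begin{proof}[Proof of Theorem \ref{t4}]
Take $R$ and $\zeta$ from Lemma \ref{lW}. Testing with the first Dirichlet eigenfunction of $\Omega$ gives $\limsup_{a\to\infty}\lambda_1\le\nu_1-1<0$.

Suppose that there are nontrivial solutions $u_n$ for some $a_n\to\infty$. Write $p_n=p_{a_n}\to4$ and $\sigma_n=|u_n|_2$. We have
\begin{equation}\label{ve}
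-\Delta v_n=\big(\zeta(u_n)|u_n|^{p_n-2}+1-|x/R|^{a_n}\big)\frac{u_n}{\sqrt{1+2u_n^2}},
\end{equation}
and, by \eqref{neh},
\begin{equation}\label{nn}
\cA(u_n)+4\cB(u_n)+\int|x/R|^{a_n}u_n^2\le\sigma_n^2+C\int|u_n|^{p_n}.
\end{equation}
We pass to subsequences without further mention.

\emph{Case 1: $\sigma_n$ is bounded.} By \eqref{nash} and $|t|^{p_n}\le t^2+t^4$, both $|u_n|_4^4$ and the left side of \eqref{nn} are at most $C\sigma_n^2$. So $h_n=u_n/\sigma_n$ and $w_n=v_n/\sigma_n$ are bounded in $H^1$. Moreover $\int_{|x|>R'}h_n^2\le C(R/R')^{a_n}\to0$ for every $R'>R$. Hence $h_n\to h$ in $L^2$ and a.e., where $|h|_2=1$ and $h=0$ outside $\Omega$. Also $w_n\to w$ weakly in $H^1$ and a.e. Since $|h_n|\le|w_n|\le|h_n|+\sigma_nh_n^2$, we have $w\in H_0^1(\Omega)\setminus\{0\}$.

The functions $u_n=\sigma_nh_n$ converge a.e.\ to a finite limit $u$. Equation \eqref{ve} reads $-\Delta w_n=\Xi_nw_n$, where the $\Xi_n$ are uniformly bounded in $\Omega$ by Proposition \ref{p1}(1), and $\Xi_n\to W(u)$ a.e.\ in $\Omega$. Thus $-\Delta w=W(u)w$ in $\Omega$, which contradicts \eqref{nr}.

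\emph{Case 2: $\sigma_n\to\infty$.} Define $T_n$ and $L_n$ by $L_n^2=T_n^{4-p_n}$ and $T_n^2L_n^N=\sigma_n^2$. Then $T_n\to\infty$ and $L_n^{a_n}=T_n^{p_n-2}$. Put
\[
z_n(y)=T_n^{-1}u_n(L_ny),\qquad w_n(y)=T_n^{-2}v_n(L_ny),
\]
so that $|z_n|_2=1$. Dividing \eqref{nn} by $T_n^{p_n}L_n^N$ and using \eqref{nash}, we obtain
\[
T_n^{-2}\cA(z_n)+4\cB(z_n)+\int|y/R|^{a_n}z_n^2\le C(1+|z_n|_4^4)\le C+\cB(z_n).
\]
We also have
\[
|\nabla w_n|_2^2=T_n^{-2}\cA(z_n)+2\cB(z_n),\qquad\big|w_n-z_n|z_n|/\sqrt2\big|\le|z_n|/T_n .
\]
So $w_n\rightharpoonup w$ in $H^1$, and $z_n|z_n|\to\sqrt2w$ in $L^2_{\rm loc}$ and a.e. As before, $\int_{|y|>R'}z_n^2\to0$ for $R'>R$. Therefore $w\in H_0^1(\Omega)$ and $\sqrt2|w|_1=1$. Equation \eqref{ve} becomes
\[
-\Delta w_n=\big(\zeta(T_nz_n)|z_n|^{p_n-2}+T_n^{2-p_n}-|y/R|^{a_n}\big)\frac{T_nz_n}{\sqrt{1+2T_n^2z_n^2}} .
\]
In $\Omega$ the right side is bounded by $C(1+z_n^2)$. It tends a.e.\ to $w$: where $w\ne0$ we have $|T_nz_n|\to\infty$, and where $w=0$ the first factor tends to $0$. Hence $-\Delta w=w$ in $\Omega$, again contradicting \eqref{nr}.
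\end{proof}

\end{document}
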